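\documentclass[12pt]{amsart}
\usepackage{times}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}

\DeclareMathOperator{\diam}{diam}
\def\mi{\mathbf{I}}
\def\mc{\mathbf{C}}
\def\mii{\mathbf{i}}
\def\mj{\mathbf{j}}
\def\mk{\mathbf{k}}
\def\fg{\mathfrak{g}}
\def\fs{\mathfrak{s}}

\begin{document}

\title[The Diameter Bound for 3-Sphere Quotients]
{A Short Proof of the Diameter Bound for 3-Sphere Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a closed subgroup of $O(4)$ that is not transitive on $S^3$.
Dunbar, Greenwald, McGowan and Searle showed that $S^3/G$ has diameter at
least $\frac12\arccos(\tan(\frac{3\pi}{10})/\sqrt3)$, and that this constant
is optimal. We give a short proof which uses neither the classification of the
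subgroups of $O(4)$ nor any fundamental domain in $S^3$. It shows that some
orbit stays at least this far from an entire great circle. The main
geometric ingredient is the cube inscribed in a regular dodecahedron.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

When a compact group acts isometrically on a Riemannian manifold, the spaces
of directions of the orbit space are quotients of round spheres. Their
diameters measure how sharp the singularities are, and in positive curvature
such information restricts the topology of the manifold \cite{HK89, GM95}.
It is therefore natural to ask how small a quotient $S^n/G$ of the unit
sphere can be, for $n\geq 2$ and $G\subset O(n+1)$ closed and non-transitive.
McGowan \cite{M93} treated free actions of finite groups, and Greenwald
\cite{Gr00} proved that there is a positive lower bound for the diameter in
each dimension. Green \cite{G20} showed that for finite groups the diameter
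tends to $\pi/2$ as $n$ grows. Gorodski, Lange, Lytchak and Mendes
\cite{GLLM23} obtained a positive bound valid for all $G$ and $n$. For $n=3$
the optimal bound is due to Dunbar, Greenwald, McGowan and Searle
\cite[Theorem A]{DGMS09}.

\begin{thma}
Put $\alpha=\arccos\bigl(\tan(\frac{3\pi}{10})/\sqrt3\bigr)$. Every closed
subgroup $G\subset O(4)$ that is not transitive on $S^3$ satisfies
\[
\diam(S^3/G)\geq\frac{\alpha}{2}.
\]
\end{thma}

The proof in \cite{DGMS09}, which is the only earlier one we know, is divided
by cohomogeneity. For infinite groups it starts from the classification of
linear actions of low cohomogeneity. For finite groups it goes through Du\,Val's
list \cite{D64}, with more than fifty groups and families. The groups whose
quotients fiber are reduced to a few maximal families. For the others a
Voronoi cell of an orbit is determined, in the harder cases by computer
algebra.

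We avoid these steps by proving a slightly stronger statement. Here and below
$d$ is the angular distance, and the distance between two sets is the infimum
of the distances between their points.

\begin{thmb}
For $G$ as in Theorem A, there are an orbit $Gz$ and a great circle
$K\subset S^3$ with $d(Gz,K)\geq\alpha/2$.
\end{thmb}

Theorem A follows, since $d(Gz,Gx)=d(Gz,x)\geq\alpha/2$ for any $x\in K$.

The idea is as follows. Up to sign, a point of $S^3$ is a rotation of $S^2$,
and a subgroup of $SO(4)$ acts on rotations from both sides, through two
groups $L,R\subset SO(3)$. If $L$ and $R$ each preserve a polyhedron inscribed in
$S^2$, a rotation specifies a relative position of the two polyhedra, and the
distance between their vertex sets is constant along orbits. In some
positions the polyhedra share a vertex. So it is enough to find one position
in which the vertex sets are at least $\alpha$ apart. For a dodecahedron and
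an icosahedron the dual position will do. The same position serves for a cube and an
icosahedron, because a cube can be inscribed in the dodecahedron.

The tools are classical. The groups $L$ and $R$, and their interchange by an
orientation-reversing element, underlie the classifications in
\cite{G1889, D64, CS03}. The constant $\alpha/2$ already occurs in \cite{M93}.
Groups preserving a Hopf fibration are handled in \cite{DGMS09} by passing to
its base, and orientation-reversing groups are studied there through the
orbit of $1$; we borrow both ideas. Great circles are labeled by pairs of
points of $S^2$ as in Rastanawi and Rote \cite{RR22}, and the inscribed cube
is Euclid's (\emph{Elements}, XIII.17). What appears to be new is Lemma
\ref{T:apart}, together with its use for groups that preserve no Hopf
fibration.

Section \ref{S:rot} contains two lemmas on rotations of $S^2$. Section
\ref{S:O4} applies them to subgroups of $O(4)$, and Section \ref{S:concl}
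collects the cases and checks that the constant is optimal.

\section{Rotations of the 2-Sphere}\label{S:rot}

Regard $S^3$ as the group of unit quaternions and $S^2$ as the set of unit
imaginary quaternions. For $q\in S^3$ let $[q]$ be the rotation
$v\mapsto qvq^{-1}$ of $S^2$. The map $q\mapsto[q]$ is a homomorphism onto
$SO(3)$, and for $u\in S^2$ it takes $\cos\theta+u\sin\theta$ to the rotation
through $2\theta$ about $u$. Our first lemma is the standard metric property
of the Hopf map $q\mapsto[q]v$.

\begin{lemma}\label{T:hopf}
For $v,w\in S^2$, the set $K(v,w)=\{q\in S^3:[q]v=w\}$ is a great circle, and
\[
d\bigl(p,K(v,w)\bigr)=\tfrac12\,d([p]v,w)\qquad\text{for all }p\in S^3.
\]
\end{lemma}

\begin{proof}
The set $K(v,w)$ is a left coset of the stabilizer of $v$, which is the great
circle $\{\cos t+v\sin t\}$. The points at distance $\theta$ from $p$ are
the points $(\cos\theta+u\sin\theta)p$ with $u\in S^2$. One of them lies in
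$K(v,w)$ if and only if some rotation through $2\theta$ takes $[p]v$ to $w$.
The least such angle $2\theta$ is $d([p]v,w)$: a rotation moves no point by
more than its angle, and an axis perpendicular to both points gives equality.
\end{proof}

We use the classical list of closed subgroups of $SO(3)$
\cite[Chapter XIII]{GSS88}. Up to conjugacy, a proper closed subgroup is one
of the following:
\begin{enumerate}
\item[(a)] a cyclic or dihedral group, $SO(2)$ or $O(2)$, each of which
preserves a pair of antipodal points;
\item[(b)] the rotation group $O$ of a cube, or its tetrahedral subgroup;
\item[(c)] the rotation group $I$ of a regular icosahedron.
\end{enumerate}

\begin{lemma}\label{T:apart}
Let $L$ and $R$ be proper closed subgroups of $SO(3)$. Then there are
$v,w\in S^2$ and $\rho\in SO(3)$ such that
\[
d(L\rho Rv,\,w)=d(\rho Rv,\,Lw)\geq\alpha.
\]
\end{lemma}

\begin{proof}
The two distances agree because $L$ acts by isometries. Let
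$\tau=(1+\sqrt5)/2$, and consider the vertex sets of four regular polyhedra
inscribed in $S^2$:
\begin{align*}
V_6&=\{\pm\mii,\pm\mj,\pm\mk\},\\
V_8&=\{(\pm1,\pm1,\pm1)/\sqrt3\},\\
V_{12}&=\{\text{cyclic permutations of }(0,\pm1,\pm\tau)/\sqrt{1+\tau^2}\},\\
V_{20}&=\{\text{centers of the faces of the spherical icosahedron }V_{12}\}.
\end{align*}
We take $O$ to be the group preserving $V_6$ and $V_8$, and $I$ the group
preserving $V_{12}$ and $V_{20}$.

The three points $v_1,v_2,v_3\in V_{12}$ with nonnegative coordinates span a
face with center $c=(1,1,1)/\sqrt3$. Sign changes of the coordinates preserve
$V_{12}$, so every point of $V_8$ is a face center. The $v_i$ are the points of
$V_{12}$ nearest to $c$, and
\[
\langle c,v_i\rangle^2=\frac{(1+\tau)^2}{3(1+\tau^2)}
=\frac13\Bigl(1+\frac{2}{\sqrt5}\Bigr)=\frac13\tan^2\frac{3\pi}{10}
=\cos^2\alpha.
\]
Since $I$ is transitive on $V_{20}$, we have
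\begin{equation}\label{E:solids}
V_8\subset V_{20},\qquad d(V_{12},V_{20})=\alpha,\qquad
d(V_6,V_8)=\arccos\tfrac{1}{\sqrt3}>\alpha.
\end{equation}

The lemma asserts that an orbit of $R$ can be rotated to lie at distance at
least $\alpha$ from an orbit of $L$. This is unaffected by interchanging the
groups or by conjugating them independently. Note that a group of type (a)
can be conjugated to preserve any antipodal pair we like, and that all four
vertex sets contain antipodal pairs.

If neither group is of type (c), conjugate them so that $R$ has an orbit in
$V_6$ and $L$ has an orbit in $V_8$. Otherwise we may assume that $R=I$,
which has the orbit $V_{12}$. Then conjugate $L$ so that it has an orbit in
$V_{20}$; for type (b) this is possible because $V_8\subset V_{20}$. In both
cases \eqref{E:solids} shows that the two orbits are at least $\alpha$ apart.
\end{proof}

\section{Subgroups of $O(4)$}\label{S:O4}

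Throughout this section $G\subset O(4)$ is closed and non-transitive. Recall
\cite[Chapter 4]{CS03} that
\[
\eta:S^3\times S^3\rightarrow SO(4),\qquad \eta(l,r)(q)=lqr^{-1},
\]
is a two-to-one surjective homomorphism, and that the elements of
$O(4)\setminus SO(4)$ are the maps $q\mapsto aq^{-1}b$ with $a,b\in S^3$. Put
$\hat G=\eta^{-1}(G\cap SO(4))$. Its two projections
\[
L=\{[l]:(l,r)\in\hat G\},\qquad R=\{[r]:(l,r)\in\hat G\}
\]
are closed subgroups of $SO(3)$.

\subsection{Diameters for groups with a full projection}

\begin{proposition}\label{T:full}
If $L$ or $R$ equals $SO(3)$, then some orbit of $G$ is at distance $\pi/2$
from a great circle.
\end{proposition}

\begin{proof}
By symmetry suppose that $L=SO(3)$. Let $\fs=\operatorname{Im}\mathbb{H}$ be
the Lie algebra of $S^3$; it is simple, and its automorphisms are the
rotations $[z]$. The Lie algebra $\fg\subset\fs\oplus\fs$ of $\hat G$ projects
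onto the first summand, so $\fg\cap(\fs\oplus0)$ is an ideal of $\fs\oplus0$.
This ideal is zero, for otherwise $G$ would contain all left multiplications
and be transitive. Hence the second projection is injective on $\fg$. As
$\dim\fg\geq3$, both projections are isomorphisms, and
$\fg=\{([z]u,u):u\in\fs\}$ for some $z\in S^3$.

The identity component of $G$ therefore consists of the maps
$q\mapsto zrz^{-1}qr^{-1}$, $r\in S^3$. It fixes $q$ exactly when $z^{-1}q$
is central, that is, when $q=\pm z$. Since $G$ normalizes its identity
component, $Gz\subset\{\pm z\}$. Take any great circle orthogonal to $z$.
\end{proof}

\subsection{Diameters for the remaining subgroups of $\mathbf{SO(4)}$}

\begin{proposition}\label{T:SO4}
If $L$ and $R$ are proper and $G\subset SO(4)$, then some orbit of $G$ is at
distance at least $\alpha/2$ from a great circle.
\end{proposition}

\begin{proof}
Take $v,w,\rho$ from Lemma \ref{T:apart}, and choose $z$ with $[z]=\rho$.
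Every point $p=lzr^{-1}$ of $Gz$ has $[p]\in L\rho R$, so
$d([p]v,w)\geq\alpha$. By Lemma \ref{T:hopf}, $d(Gz,K(v,w))\geq\alpha/2$.
\end{proof}

\subsection{Diameters for the remaining subgroups of $\mathbf{O(4)}$}

\begin{proposition}\label{T:O4}
If $L$ is proper and $G\not\subset SO(4)$, then some orbit of $G$ is at
distance at least $\alpha/2$ from a great circle.
\end{proposition}

\begin{proof}
Choose $\sigma\in G\setminus SO(4)$, say $\sigma(q)=aq^{-1}b$. For
$t(q)=qb$ we have $t^{-1}\sigma t(q)=ab^{-1}q^{-1}$. Replacing $G$ by
$t^{-1}Gt$ does not change $L$, so after renaming $a$ we may assume that
$\sigma(q)=aq^{-1}$. Then $\sigma^{-1}(q)=q^{-1}a$, and
\[
\sigma^2=\eta(a,a),\qquad \sigma^{-1}\,\eta(l,r)\,\sigma=\eta(r,a^{-1}la).
\]
The first identity gives $[a]\in L$, and the second gives $R\subset L$. The
orbit $G\cdot1$ consists of the points $lr^{-1}$ and $lar^{-1}$ with
$(l,r)\in\hat G$. Hence $[p]\in L$ for every $p\in G\cdot1$.

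Lemma \ref{T:apart}, applied to $L$ and the trivial group, gives $v,w,\rho$
with $d(L\rho v,w)\geq\alpha$. By Lemma \ref{T:hopf},
$d(G\cdot1,K(\rho v,w))\geq\alpha/2$.
\end{proof}

\section{Conclusions}\label{S:concl}

Every closed non-transitive subgroup of $O(4)$ falls under one of
Propositions \ref{T:full}, \ref{T:SO4} and \ref{T:O4}. This completes the
proof of Theorem B, and with it that of Theorem A.

To keep the paper self-contained, we also verify the extremal examples given
in \cite{DGMS09}, with the two factors interchanged. Let
$\mi=\{q\in S^3:[q]\in I\}$ be the binary icosahedral group, let
$S^1=\{\cos t+\mii\sin t\}$, and let $\mc_{2m}\subset S^1$ be the subgroup of
order $2m$.

\begin{theorem}\label{T:sharp}
The quotient of $S^3$ by $H=\eta(\mi\times S^1)$ has diameter $\alpha/2$.
The diameters of the quotients by the finite groups
$H_m=\eta(\mi\times\mc_{2m})$ tend to $\alpha/2$, but no finite group attains
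this value.
\end{theorem}

\begin{proof}
We first show that any two $I$-orbits in $S^2$ are at distance at most
$\alpha$. With $v_1,v_2,v_3,c$ as in the proof of Lemma \ref{T:apart}, let
$e_2$ and $e_3$ be the midpoints of the arcs $v_1v_2$ and $v_1v_3$. The
quadrilateral $Q$ with vertices $v_1,e_2,c,e_3$ is one third of a face, and
its images under $I$ cover $S^2$. Its diagonal $v_1c$ has length $\alpha$.
Its sides are shorter, being legs of right triangles with this hypotenuse.
As $\langle v_i,v_j\rangle=1/\sqrt5$ for $i\neq j$, the other diagonal
satisfies
\[
\langle e_2,e_3\rangle=\frac{1+3/\sqrt5}{2+2/\sqrt5}=\frac{\tau}{2}
>\frac45>\cos\alpha.
\]
Thus any two vertices of $Q$ have inner product at least $\cos\alpha>0$. A
point of $Q$ is a nonnegative combination of the vertices with coefficient
sum at least $1$, so the same holds for any two points of $Q$. Since every
$I$-orbit meets $Q$, the claim follows.

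The orbit $Hq$ is the finite union of the circles $K(\mii,w)$ with
$w\in I[q]\mii$. So $H$ is not transitive, and Lemma \ref{T:hopf} gives
\[
d(p,Hq)=\tfrac12\,d\bigl([p]\mii,\,I[q]\mii\bigr)\leq\alpha/2
\qquad\text{for all }p,q\in S^3.
\]
By Theorem A, $\diam(S^3/H)=\alpha/2$. Every point of $Hq$ is within
$\pi/(2m)$ of $H_mq$, so
$\alpha/2\leq\diam(S^3/H_m)\leq\alpha/2+\pi/(2m)$.

Finally, let $G$ be finite, and take $Gz$ and $K$ from Theorem B. Each point
of $Gz$ is at distance exactly $\alpha/2$ from at most two points of $K$,
since a line meets a circle at most twice. Hence $d(Gz,x)>\alpha/2$ for all
but finitely many $x\in K$.
\end{proof}

The computations in \cite{DGMS09} also give finer estimates for individual
groups, which Theorem A does not need and which we do not recover. For
example, when $\hat G$ is the product of the binary octahedral and binary
icosahedral groups, a Voronoi cell with $20$ faces and $36$ vertices yields a
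lower bound of about $\pi/8.93$. For the bound $\alpha/2\approx\pi/9.63$, the
inclusion $V_8\subset V_{20}$ is enough. The results of \cite{DGMS09} on
spheres of other dimensions are likewise separate from Theorem A and are not
treated here.

\begin{thebibliography}{DGMS09}

\bibitem[CS03]{CS03}
J. H. Conway and D. A. Smith, \emph{On Quaternions and Octonions},
A K Peters, Natick, MA, 2003.

\bibitem[D64]{D64}
P. Du\,Val, \emph{Homographies, Quaternions and Rotations},
Clarendon Press, Oxford, 1964.

\bibitem[DGMS09]{DGMS09}
W. D. Dunbar, S. J. Greenwald, J. McGowan and C. Searle,
\emph{Diameters of 3-sphere quotients},
Differential Geom. Appl. \textbf{27} (2009), 307--319; arXiv:math/0702680.

\bibitem[G1889]{G1889}
E. Goursat, \emph{Sur les substitutions orthogonales et les divisions
r\'eguli\`eres de l'espace},
Ann. Sci. \'Ecole Norm. Sup. (3) \textbf{6} (1889), 9--102.

\bibitem[G20]{G20}
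B. Green, \emph{On the width of transitive sets: bounds on matrix
coefficients of finite groups},
Duke Math. J. \textbf{169} (2020), 551--578; arXiv:1802.01904.

\bibitem[GLLM23]{GLLM23}
C. Gorodski, C. Lange, A. Lytchak and R. A. E. Mendes,
\emph{A diameter gap for quotients of the unit sphere},
J. Eur. Math. Soc. \textbf{25} (2023), 3767--3793.

\bibitem[GM95]{GM95}
K. Grove and S. Markvorsen, \emph{New extremal problems for the Riemannian
recognition program via Alexandrov geometry},
J. Amer. Math. Soc. \textbf{8} (1995), 1--28.

\bibitem[Gr00]{Gr00}
S. J. Greenwald, \emph{Diameters of spherical Alexandrov spaces and curvature
one orbifolds}, Indiana Univ. Math. J. \textbf{49} (2000), 1449--1479.

\bibitem[GSS88]{GSS88}
M. Golubitsky, I. Stewart and D. G. Schaeffer, \emph{Singularities and Groups
in Bifurcation Theory, Vol.~II}, Applied Mathematical Sciences 69,
Springer, New York, 1988.

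\bibitem[HK89]{HK89}
W.-Y. Hsiang and B. Kleiner, \emph{On the topology of positively curved
4-manifolds with symmetry},
J. Differential Geom. \textbf{29} (1989), 615--621.

\bibitem[M93]{M93}
J. McGowan, \emph{The diameter function on the space of space forms},
Compositio Math. \textbf{87} (1993), 79--98.

\bibitem[RR22]{RR22}
L. Rastanawi and G. Rote, \emph{Towards a geometric understanding of the
4-dimensional point groups}, arXiv:2205.04965 (2022).

\end{thebibliography}

\end{document}
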